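\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\N}{{\mathcal N}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\providecommand{\abs}[1]{\left\lvert#1\right\rvert}
\providecommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[Lipschitz stability for semilinear terms]{Lipschitz stable determination of semilinear and quasilinear terms for elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of the nonlinear terms $\gamma$ and $G$ in the equation $-\nabla\cdot(\gamma(u)a\nabla u)+G(u)=0$ when excitations and flux measurements are confined to an arbitrary open part of the boundary. For the semilinear term $G$, Kian proved a H\"older estimate with exponent $1/3$. We obtain a Lipschitz estimate, simultaneously for $G$ and $\gamma$, in every dimension $n\geq2$ and with variable coefficients $a$. This exponent is optimal. The data are the linearized Dirichlet-to-Neumann maps along an arbitrarily thin strip of excitations. On the segment of excitations used by Kian, the estimate holds up to a logarithmic factor. The proof combines exponentially localized solutions with a maximum principle for a primitive of the unknown.
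\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement}
In this paper $\Omega\subset\R^n$, $n\geq2$, is a bounded connected open set of class $C^{2+\alpha}$, $0<\alpha<1$, with outward unit normal $\nu$, and $a\in C^2(\overline\Omega;\R^{n\times n})$ is a known field of symmetric positive definite matrices. We write
$$\A u=-\nabla\cdot(a\nabla u),\qquad \partial_{\nu_a}u=a\nabla u\cdot\nu,$$
and we fix $\mu\in[0,\mu_1)$, where $\mu_1$ is the first Dirichlet eigenvalue of $\A$. A pair $(\gamma,G)$ of functions in $C^2(\R)$ is called \emph{admissible} if
$$\inf_\R\gamma>0,\qquad G'\geq-\mu\gamma .$$
For $\mu=0$ the second condition says that $G$ is non-decreasing. Given an admissible pair and $g\in C^{2+\alpha}(\partial\Omega)$, the problem
\begin{equation}\label{eq1}
\begin{cases}
-\nabla\cdot(\gamma(u)a\nabla u)+G(u)=0&\text{in }\Omega,\\
u=g&\text{on }\partial\Omega
\end{cases}
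\end{equation}
has exactly one solution $u_g\in C^{2+\alpha}(\overline\Omega)$. Let $S$ be a non-empty open subset of $\partial\Omega$. The partial Dirichlet-to-Neumann (DN) map is
$$\N_{\gamma,G}:g\mapsto\gamma(u_g)\partial_{\nu_a}u_g|_S .$$
We ask how stably its values on excitations $g$ supported in $S$ determine $\gamma$ and $G$.

\subsection{Motivations}
Problem \eqref{eq1} describes, for instance, the steady temperature of a body whose conductivity and rate of heat absorption both depend on the temperature. Typically neither law is known, and only a small patch of the surface is accessible. The stability exponent tells how the noise on the measured flux is transmitted to the recovered laws. The available estimates are Lipschitz for $\gamma$ but only H\"older for $G$, a difference pointed out in \cite{Ch2}. Since $G$ is of lower order in the equation, one might expect this difference to be intrinsic. We show that it is not.

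\subsection{Known results}
The linearization method of Isakov \cite{Is1} led to uniqueness for general semilinear terms in \cite{IS,IN}, and to uniqueness from local data for terms that do not depend on $x$ in \cite{Is2}. Partial data results based on higher order linearization include \cite{KU,LLLS}.

Choulli, Hu and Yamamoto \cite{CHY} proved logarithmic stability for $G$. The work closest to ours is that of Kian \cite{Ki}, which contains two estimates. The first is a Lipschitz estimate for $\gamma$ when $G=0$, allowing an unknown drift (see also \cite{Ch1}). The second, \cite[Theorem 1.2]{Ki}, concerns $n\geq3$, $a=\mathrm{Id}$, $\gamma=1$, and non-decreasing $G_1,G_2$ with $G_1(0)=G_2(0)$ and a priori bounds in $C^2$. With the notation \eqref{data} below, it reads
\begin{equation}\label{kian}
\norm{G_1-G_2}_{L^\infty(-R,R)}\leq C\,\D_0^{1/3}.
\end{equation}
Choulli \cite{Ch2} treated constant matrices $a$ and less regular, possibly non-monotone $G$, for $n\geq3$ and with exponents below $1/3$. Kian, Liu, Wang and Zheng \cite{KLWZ} used the flux at a single point. Their exponent is at most $1/2$ and decreases with the number of sign changes of $G_1-G_2$, which must be finite. For parabolic equations, Choy and Kian \cite{CK} recovered two quasilinear terms simultaneously, one with Lipschitz and one with H\"older stability. We know of no improvement of the exponent in \eqref{kian} for general $G$.

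\subsection{Main results}
We fix an open set $S'\subset S$, a point $x_0\in S'$, and a function $\chi\in C^{2+\alpha}(\partial\Omega)$ supported in $S$ and equal to $1$ on $S'$. Except in Theorem \ref{t3}, we choose $\chi$ so that
\begin{equation}\label{chi}
0\leq\chi\leq1,\qquad \psi:=\chi(1-\chi)\not\equiv0,\qquad\supp\chi\neq\partial\Omega .
\end{equation}
When $\mu>0$ we also take $\supp\chi$ inside a small ball centered at $x_0$, whose radius depends only on $\Omega,a,\mu,x_0$. Our excitations are
$$g_{\lambda,s}=\lambda\chi+s\psi .$$
Let $\mathcal H_S$ be the set of $h\in C^{2+\alpha}(\partial\Omega)$ with $\supp h\subset S$ and $\norm{h}_{H^{1/2}(\partial\Omega)}\leq1$, and let $\norm{f}_{H^{-1/2}(S)}=\sup_{h\in\mathcal H_S}|\langle f,h\rangle|$. For two admissible pairs put $\N=\N_{\gamma_1,G_1}-\N_{\gamma_2,G_2}$. For $R>0$ and $\epsilon\in[0,R]$ we set
\begin{equation}\label{data}
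\D_\epsilon=\sup_{|\lambda|\leq R}\ \sup_{0\leq s\leq\epsilon}\ \sup_{h\in\mathcal H_S}\ \limsup_{\tau\to0}\frac{\norm{\N(g_{\lambda,s}+\tau h)-\N(g_{\lambda,s})}_{H^{-1/2}(S)}}{|\tau|}.
\end{equation}
Thus $\D_0$ is the quantity used in \cite{Ki}, and $\D_\epsilon$ is the same quantity on a strip of width $\epsilon$. Adding a constant to an affine $G$ does not change the linearized data when $\gamma=1$, so we also need
$$\mathcal E=\min\big(|G_1(0)-G_2(0)|,\ \norm{\N(0)}_{H^{-1/2}(S)}\big).$$
This number is zero under the normalization of \cite{Ki}. Finally we put $m=\frac{2n}{n-1}$.

\begin{theorem}\label{t1}
There is $c_0>0$, depending only on $\Omega,a,\mu,\chi$, with the following property. Let $R,M>0$ and let $(\gamma_j,G_j)$, $j=1,2$, be admissible pairs such that
\begin{gather}
\norm{\gamma_j}_{C^2([-R,R])}+\norm{1/\gamma_j}_{L^\infty(-R,R)}+\norm{G_j}_{C^2([-R,R])}\leq M,\label{apriori}\\
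|G_j(0)|\leq c_0R\inf_\R\gamma_j.\label{range}
\end{gather}
Then, for every $\epsilon\in(0,R]$,
\begin{equation}\label{main}
\norm{\gamma_1-\gamma_2}_{L^\infty(-R,R)}+\norm{G_1-G_2}_{L^\infty(-R,R)}\leq C\Big(\ln^{m+1}\big(2+\tfrac1\epsilon\big)\,\D_\epsilon+\mathcal E\Big),
\end{equation}
where $C$ depends only on $\Omega,a,\mu,S',\chi,R,M$.
\end{theorem}

For each fixed $\epsilon>0$ this is a Lipschitz estimate. The constant grows so slowly as $\epsilon\to0$ that we can also return to the data of \cite{Ki}.

\begin{theorem}\label{t2}
Under the assumptions of Theorem \ref{t1},
\begin{equation}\label{main2}
\norm{\gamma_1-\gamma_2}_{L^\infty(-R,R)}+\norm{G_1-G_2}_{L^\infty(-R,R)}\leq C\Big(\D_0\ln^{m+1}\big(2+\tfrac1{\D_0}\big)+\mathcal E\Big),
\end{equation}
the first term on the right being $0$ if $\D_0=0$. Moreover, $\norm{G_1'-G_2'}_{L^\infty(-R,R)}^2$ is bounded by a constant times the right-hand side of either \eqref{main} or \eqref{main2}.
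\end{theorem}

Condition \eqref{range} concerns the amplitude of the excitations and excludes no nonlinearity. It holds for all $R$ if $G_j(0)=0$, and for all large $R$ in general. Its role is to keep the solutions in $[-R,R]$. Even without \eqref{chi} and \eqref{range}, the exponent in \eqref{kian} can be raised.

\begin{theorem}\label{t3}
Let $(1,G_1)$ and $(1,G_2)$ be admissible, with $G_1(0)=G_2(0)$ and $\norm{G_j}_{C^2([-T,T])}\leq M(T)$ for all $T>0$. Let $\chi\in C^{2+\alpha}(\partial\Omega)$ be any function supported in $S$ and equal to $1$ on $S'$. Then, for all $R>0$ and $0<\theta<1/2$,
$$\norm{G_1-G_2}_{L^\infty(-R,R)}\leq C\,\D_0^{\theta},$$
where $C$ depends only on $\Omega,a,\mu,S',\chi,R,\theta$ and the function $M$.
\end{theorem}

Our last result shows that the exponents $1$ for $G$ and $1/2$ for $G'$ cannot be increased, whatever the domain and the set $S$.

\begin{theorem}\label{t4}
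Let $R>0$, $\gamma_1=\gamma_2=1$ and $G_1(t)=t$. There is a family of non-decreasing functions $G_2$, vanishing at $0$ and bounded in $C^2([-R,R])$, along which $N=\norm{G_1-G_2}_{L^\infty(-R,R)}$ is positive and tends to $0$, while
$$\D_R\leq CN,\qquad \norm{G_1'-G_2'}_{L^\infty(-R,R)}\geq cN^{1/2}$$
with constants $C,c>0$ independent of $G_2$.
\end{theorem}

Two questions are left open: whether the logarithm in \eqref{main2} can be removed, and what the best exponent is in Theorem \ref{t3}. We do not consider the drift allowed in the first theorem of \cite{Ki}.

We now describe the proof when $\gamma_j=1$, writing $G=G_1-G_2$. As in \cite{Ki}, we linearize at excitations that are constant on $S'$. The data then control integrals $\int_\Omega G'(u)p^2\,dx$, where $p$ solves the linearized equation. In \cite{Ki,Ch2}, singular solutions in the style of \cite{Al} recover the potential $G'(u)$ at one boundary point, and letting the singularity approach the boundary causes the H\"older loss. We keep the scale of $p$ fixed and use the fact that the potential is the derivative of $G$ composed with $u$. Where $\nabla u\neq0$, two integrations by parts and the positivity of $|\nabla p|^2$ show that a primitive of $G$ cannot be touched from below by a parabola of large opening. This bounds $G$ pointwise by its local averages, and these are compared by integrating in $\lambda$. The parameter $s$ serves to make $\nabla u(x_0)$ non-zero and to average out the interior critical points of $u$.

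Testing with parabolas is borrowed from the theory of viscosity solutions \cite{CC}. Exponential decay obtained by imposing vanishing averages on a grid is an idea from numerical homogenization \cite{MP}, and related counting arguments are used for inverse problems in \cite{KRS}.

Section 2 reduces the problem to an integral inequality, Section 3 constructs the localized solutions, and Section 4 contains the proofs of the four theorems.

\section{Preliminary properties}

We write $d(x)=\dist(x,\partial\Omega)$ and $\Omega_r=\Omega\cap B(x_0,r)$, and $\norm{\cdot}$ is the norm of $L^2(\Omega)$. The positive constants $C,c$, and those implicit in $O(\cdot)$, depend only on the quantities listed in the theorem being proved. We fix a small $r_0\in(0,1]$ such that $\partial\Omega\cap B(x_0,7r_0)$ lies in $S'$ and in one coordinate chart. If $r\leq r_0$ and $x\in\Omega_{3r}$, then a boundary point nearest to $x$ belongs to $S'$, and the segment joining it to $x$ lies in $\overline\Omega\cap B(x_0,6r)$.

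\subsection{The linear problem}
All potentials below satisfy
\begin{equation}\label{q}
-\mu\leq q\leq M_1,
\end{equation}
where $M_1>0$ depends only on the a priori bounds. Since $\mu<\mu_1$, the operator $\A+q$ is uniformly coercive on $H^1_0(\Omega)$. In particular it satisfies the comparison principle.

\begin{lem}\label{l1}
Let $f\in L^\infty(\Omega)$, $k\in C^2(\partial\Omega)$, and let $y$ solve $(\A+q)y=f$, $y|_{\partial\Omega}=k$.
\begin{enumerate}
\item[(a)] $\norm{y}_{C^1(\overline\Omega)}\leq C(\norm{k}_{C^2}+\norm{f}_{L^\infty})$ and $|y|\leq C(\norm{k}_{L^\infty}+\norm{f}_{L^\infty}d)$.
\item[(b)] If $f=0$ and $k\geq k_0$, where $k_0\in C^2(\partial\Omega)$ is non-negative and not identically zero, then $y\geq cd$, with $c$ depending also on $k_0$.
\item[(c)] If $k=0$, then $\norm{y/d}\leq C\norm{d f}$.
\item[(d)] If $f=0$, then $\norm{k}_{H^{-1/2}(\partial\Omega)}\leq C\norm{y}$ and $\norm{y}_{H^1(\Omega)}\leq C\norm{k}_{H^{1/2}(\partial\Omega)}$.
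\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from comparison with the potential $-\mu$ and the $W^{2,p}$ estimates \cite[Chapter 9]{GT}. For (b), compare with the solution for the potential $M_1$ and the data $k_0$, and apply the strong maximum principle and Hopf's lemma. For (c), use $c\norm{\nabla y}^2\leq\norm{d f}\norm{y/d}$ and Hardy's inequality $\norm{y/d}\leq C\norm{\nabla y}$. For the first bound in (d), let $\phi\in H^{1/2}(\partial\Omega)$. The trace theorem \cite[Theorem 1.5.1.2]{Gr} gives $z\in H^2(\Omega)\cap H^1_0(\Omega)$ with $\partial_{\nu_a}z=\phi$ and $\norm{z}_{H^2}\leq C\norm{\phi}_{H^{1/2}}$, and we have $\int_{\partial\Omega}k\phi=-\int_\Omega y(\A+q)z$. The second bound is the energy estimate.
\end{proof}

Let $\Lambda_q$ be the DN map of $\A+q$. If $(\A+q_j)p_j=0$ and $p_j|_{\partial\Omega}=h_j$, Green's formula gives
\begin{equation}\label{aless}
\langle(\Lambda_{q_1}-\Lambda_{q_2})h_1,h_2\rangle=\int_\Omega(q_1-q_2)p_1p_2\,dx .
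\end{equation}
When $h_1=h_2=h$, we have $(\A+q_2)(p_2-p_1)=(q_1-q_2)p_1$, and Lemma \ref{l1}(c) yields
\begin{equation}\label{born}
\Big|\langle(\Lambda_{q_1}-\Lambda_{q_2})h,h\rangle-\int_\Omega(q_1-q_2)p_1^2\,dx\Big|\leq C\norm{q_1-q_2}_{L^\infty}^2\norm{d\,p_1}^2 .
\end{equation}

\subsection{The nonlinear problem}
Let $(\gamma,G)$ be admissible. We use the Kirchhoff transform $v=\Gamma(u)$, where $\Gamma(t)=\int_0^t\gamma$. With $F=G\circ\Gamma^{-1}\in C^2(\R)$, which satisfies $F'\geq-\mu$, problem \eqref{eq1} becomes
\begin{equation}\label{kirch}
\A v+F(v)=0\ \text{ in }\Omega,\qquad v=\Gamma(g)\ \text{ on }\partial\Omega,
\end{equation}
and $\N_{\gamma,G}(g)=\partial_{\nu_a}v|_S$. This equation also obeys the comparison principle. Let $z_1$ solve $(\A-\mu)z_1=1$, $z_1|_{\partial\Omega}=0$. If $z\geq0$ and $(\A-\mu)z=0$, then $z+|G(0)|z_1$ is a supersolution and its negative is a subsolution. The method of sub- and supersolutions and the Schauder estimates therefore give a unique solution in $C^{2+\alpha}(\overline\Omega)$.

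Let $P$ be the $\A$-harmonic extension and $\A_D^{-1}$ the inverse of the Dirichlet realization of $\A$. Then \eqref{kirch} reads $v=Pf-\A_D^{-1}F(v)$ with $f=\Gamma(g)$. By the implicit function theorem, $f\mapsto v$ is of class $C^2$ from $C(\partial\Omega)$ to $C(\overline\Omega)$, and hence of class $C^1$ from $C^2(\partial\Omega)$ to $C^1(\overline\Omega)$. In particular
\begin{equation}\label{lin}
\partial_\tau\N_{\gamma,G}(g+\tau h)|_{\tau=0}=\Lambda_q(\gamma(g)h)|_S,\qquad q=F'(v)=\frac{G'(u_g)}{\gamma(u_g)}.
\end{equation}

\begin{lem}\label{l2}
There is $c_0>0$ such that $|G(0)|\leq c_0R\inf\gamma$ implies $|u_{g_{\lambda,s}}|\leq R$ for all $|\lambda|\leq R$ and $0\leq s\leq R$.
\end{lem}

\begin{proof}
Take a $C^{2+\alpha}$ function $0\leq\chi_*\leq1$ on $\partial\Omega$, equal to $1$ on $\supp\chi$ and not identically $1$. Let $z_0$ solve $(\A-\mu)z_0=0$, $z_0|_{\partial\Omega}=\chi_*$. Then
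$$1-z_0=P(1-\chi_*)-\mu\A_D^{-1}z_0 .$$
If $\mu=0$, Lemma \ref{l1}(b) gives $1-z_0\geq cd$. If $\mu>0$, let $\supp\chi_*$ shrink to $x_0$. The bound $P(1-\chi_*)\geq cd$ holds uniformly, $z_0\geq0$ stays bounded, and $\int_\Omega z_0=-\int_{\partial\Omega}\chi_*\partial_{\nu_a}z_1\to0$. Hence $\A_D^{-1}z_0\to0$ in $C^1(\overline\Omega)$, and again $1-z_0\geq cd$ once the support is small enough. In both cases $1-z_0\geq c_0z_1$ for some $c_0>0$.

Since $\chi+\psi\leq1$, we have $|g_{\lambda,s}|\leq R$. By comparison,
$$\Gamma(-R)z_0-|G(0)|z_1\leq v\leq\Gamma(R)z_0+|G(0)|z_1 .$$
As $|\Gamma(\pm R)|\geq R\inf\gamma$, this gives $\Gamma(-R)\leq v\leq\Gamma(R)$.
\end{proof}

For the rest of this section we are in the setting of Theorem \ref{t1}. We denote by $u_j$ the solution for $(\gamma_j,G_j)$ and $g_{\lambda,s}$, and we put $q_j=G_j'(u_j)/\gamma_j(u_j)$. From now on
\begin{gather*}
G=G_1-G_2,\qquad N=\norm{G}_{L^\infty(-R,R)},\qquad\delta=\D_\epsilon,\\
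I_0=\Gamma_1([-R,R]),\qquad F=G_1\circ\Gamma_1^{-1},\qquad H=G\circ\Gamma_1^{-1},\qquad v=\Gamma_1(u_1).
\end{gather*}
We regard $v$ as a function of $x$ and of the parameters $t=\Gamma_1(\lambda)\in I_0$ and $s\in[0,R]$. It equals $t$ on $S'$, and by Lemma \ref{l2} it takes its values in $I_0$, where $|H|\leq N$.

\begin{lem}\label{l3}
We have $\norm{v}_{C^2(\overline\Omega)}+\norm{\partial_tv}_{C^1(\overline\Omega)}+\norm{\partial_sv}_{C^1(\overline\Omega)}\leq C$ and
\begin{equation}\label{mono}
cd\leq\partial_sv\leq C\partial_tv,\qquad|\partial_t^2v|+|\partial_s^2v|\leq C\partial_sv\qquad\text{in }\Omega .
\end{equation}
Moreover, after decreasing $r_0$,
\begin{equation}\label{near}
\partial_tv\geq\tfrac12,\qquad|\partial_tv-1|+|\partial_t^2v|\leq Cd\qquad\text{in }\Omega_{3r_0}.
\end{equation}
\end{lem}

\begin{proof}
The bound on $v$ follows from Lemma \ref{l2} and the Schauder estimates. With $g=g_{\lambda,s}$, the boundary value $f=\Gamma_1(g)$ satisfies
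\begin{gather*}
\partial_tf=\frac{\gamma_1(g)}{\gamma_1(\lambda)}\chi,\qquad\partial_sf=\gamma_1(g)\psi,\qquad\partial_s^2f=\gamma_1'(g)\psi^2,\\
\partial_t^2f=\gamma_1(\lambda)^{-3}\chi\big[\gamma_1'(g)\gamma_1(\lambda)\chi-\gamma_1(g)\gamma_1'(\lambda)\big].
\end{gather*}
The bracket is $O(1-\chi)$ because $g-\lambda=O(1-\chi)$. Thus $c\psi\leq\partial_sf\leq C\partial_tf$ and $|\partial_t^2f|+|\partial_s^2f|\leq C\partial_sf$. If a dot denotes $\partial_t$ or $\partial_s$, then
$$(\A+q_1)\dot v=0,\qquad(\A+q_1)\ddot v=-F''(v)\dot v^2 .$$
Comparison and Lemma \ref{l1}(a),(b) give the $C^1$ bounds, the first part of \eqref{mono}, and $|\ddot v|\leq C\partial_sv+Cd\leq C\partial_sv$. Finally, \eqref{near} follows because $\partial_tv=1$ and $\partial_sv=0$ on $S'$.
\end{proof}

\subsection{Reduction to an integral inequality}
The quasilinear term is read from the leading part of the linearized DN map, as in \cite{Ki,Ch1}.

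\begin{lem}\label{l4}
We have $\norm{\gamma_1-\gamma_2}_{L^\infty(-R,R)}\leq C\D_0$, with $C$ depending only on $\Omega$ and $a$.
\end{lem}

\begin{proof}
For $h\in C^{2+\alpha}(\partial\Omega)$ supported in $S'$ and $0\leq s\leq\epsilon$, formula \eqref{lin} gives
\begin{equation}\label{form}
|\gamma_1(\lambda)\langle\Lambda_{q_1}h,h\rangle-\gamma_2(\lambda)\langle\Lambda_{q_2}h,h\rangle|\leq\D_\epsilon\norm{h}^2_{H^{1/2}} .
\end{equation}
Take $\epsilon=0$ and a sequence $(h_k)$ of such functions that is orthonormal in $H^{1/2}(\partial\Omega)$. The corresponding solutions tend to $0$ weakly in $H^1(\Omega)$, hence strongly in $L^2(\Omega)$. By \eqref{aless}, $\langle\Lambda_{q_j}h_k,h_k\rangle=\langle\Lambda_0h_k,h_k\rangle+o(1)$. By the trace theorem, $\liminf\langle\Lambda_0h_k,h_k\rangle\geq c$ with $c>0$ depending only on $\Omega$ and $a$. Now let $k\to\infty$ in \eqref{form}.
\end{proof}

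\begin{lem}\label{l5}
Let $(t,s)\in I_0\times[0,\epsilon]$, let $h\in C^{2+\alpha}(\partial\Omega)$ be supported in $S'$, and let $p$ solve $(\A+q_1)p=0$, $p|_{\partial\Omega}=h$. Then
\begin{equation}\label{basic}
\Big|\int_\Omega H'(v)p^2\,dx\Big|\leq C\delta\norm{h}_{H^{1/2}}^2+CN\norm{p}\norm{d\,p}.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{l4}, $|\gamma_1-\gamma_2|+|\Gamma_1-\Gamma_2|\leq C\delta$ on $[-R,R]$. So \eqref{form} gives
$$|\langle(\Lambda_{q_1}-\Lambda_{q_2})h,h\rangle|\leq C\delta\norm{h}^2_{H^{1/2}}.$$
Put $w=\Gamma_1(u_1)-\Gamma_2(u_2)$, so that $\Gamma_2(u_1)-\Gamma_2(u_2)=w+O(\delta)$. The mean value theorem gives $G_2(u_1)-G_2(u_2)=\tilde q\,(\Gamma_2(u_1)-\Gamma_2(u_2))$ with $\tilde q$ satisfying \eqref{q}. Hence
\begin{equation}\label{w}
(\A+\tilde q)w=-G(u_1)+O(\delta)\ \text{ in }\Omega,\qquad w=(\Gamma_1-\Gamma_2)(g_{\lambda,s})\ \text{ on }\partial\Omega .
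\end{equation}
By Lemma \ref{l1}(a), $|w|+|u_1-u_2|\leq C(\delta+Nd)$. Since $G_2'/\gamma_2$ is Lipschitz on $[-R,R]$,
$$q_1-q_2=\frac{G'(u_1)}{\gamma_1(u_1)}+O(\delta+Nd)=H'(v)+O(\delta+Nd).$$
Landau's interpolation inequality and \eqref{apriori} give
\begin{equation}\label{landau}
\norm{G'}_{L^\infty(-R,R)}^2\leq CN .
\end{equation}
As $q_1-q_2$ is bounded, it follows that $\norm{q_1-q_2}_{L^\infty}^2\leq C(N+\delta)$. We insert these bounds in \eqref{born} and use $\norm{d\,p}\leq C\norm{p}\leq C\norm{h}_{H^{1/2}}$.
\end{proof}

\section{Special solutions for the linearized problem}

\subsection{Exponentially localized solutions}
The following solutions concentrate in a layer of thickness $r/K$ near $x_0$, at a cost that is polynomial in $K$.

\begin{prop}\label{p1}
There are constants $\vartheta\in(0,1]$ and $K_0$ with the following property. Let $q\in C^1(\overline\Omega)$ satisfy \eqref{q}, let $K\geq K_0$ be an integer, and let $e^{-\vartheta K/4}\leq r\leq r_0$. Then there is $h\in C^{2+\alpha}(\partial\Omega)$, supported in $B(x_0,r)$, such that the solution $p\in C^{2+\alpha}(\overline\Omega)$ of $(\A+q)p=0$, $p|_{\partial\Omega}=h$, satisfies
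\begin{gather}
\norm{p}=1,\qquad\norm{h}_{H^{1/2}}^2\leq CK^mr^{-2},\qquad\int_\Omega d\,p^2\,dx\leq\norm{d\,p}\leq\frac{Cr}K,\label{p1a}\\
\int_{\Omega\setminus\Omega_{2r}}\frac{p^2}{d^2}\,dx\leq Ce^{-\vartheta K},\qquad\int_{\Omega_{2r}}p^2\,dx\geq\frac12 .\label{p1b}
\end{gather}
\end{prop}

\begin{proof}
Put $\tau=r/K$ and $\Sigma=\partial\Omega\cap\overline{B(x_0,r)}$. Tile $\R^n$ by closed cubes of diameter $\tau$, and let $\mathcal Q$ be the set of those meeting $B(x_0,2r)$. Then $\#\mathcal Q\leq CK^n$.

Choose an integer $k\leq CK^{n/(n-1)}$ with $k^{n-1}>\#\mathcal Q$. In a chart, $\partial\Omega\cap B(x_0,r)$ contains an $(n-1)$-dimensional cube of side $cr$. Split it into $k^{n-1}$ equal cubes, and place in each a rescaled copy of a fixed smooth bump function. Every $h$ in the span of these bumps satisfies $\norm{h}_{H^1(\partial\Omega)}\leq Ckr^{-1}\norm{h}_{L^2(\partial\Omega)}$. By interpolation,
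$$\norm{h}_{H^{1/2}}^2\leq Ckr^{-1}\norm{h}_{L^2}^2\leq Ckr^{-1}\norm{h}_{H^{1/2}}\norm{h}_{H^{-1/2}} .$$
Lemma \ref{l1}(d) then gives $\norm{h}_{H^{1/2}}\leq Ckr^{-1}\norm{p}$. By counting dimensions, we can choose $h$ in this span so that $\norm{p}=1$ and
$$\int_{Q\cap\Omega}p\,dx=0\qquad\text{for all }Q\in\mathcal Q .$$
This proves the first two assertions of \eqref{p1a}.

Now set
$$\varrho(x)=\min(\dist(x,\Sigma),r),\qquad\phi=e^{\vartheta\varrho/\tau}-1,\qquad X=\int_{\Omega\cap\{\varrho<r\}}e^{2\vartheta\varrho/\tau}p^2\,dx .$$
Then $\phi p\in H^1_0(\Omega)$. Testing the equation with $\phi^2p$, we find
$$\int_\Omega\big(a\nabla(\phi p)\cdot\nabla(\phi p)+q\phi^2p^2\big)\,dx=\int_\Omega p^2\,a\nabla\phi\cdot\nabla\phi\,dx .$$
By coercivity,
\begin{equation}\label{agmon}
\norm{\nabla(\phi p)}^2+\norm{\phi\nabla p}^2\leq C\vartheta^2\tau^{-2}X,
\end{equation}
with $C$ independent of $\vartheta$. The cubes of $\mathcal Q$ cover $\{\varrho<r\}$. Suppose that $\varrho\geq\tau/\vartheta$ on $Q\in\mathcal Q$. Then $Q$ does not meet $\Sigma$, so the extension of $p$ by zero lies in $H^1(Q)$, and it has mean zero. Also $\sup_Qe^{\vartheta\varrho/\tau}\leq2e\inf_Q\phi$. Poincar\'e's inequality therefore gives
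$$\int_{Q\cap\Omega}e^{2\vartheta\varrho/\tau}p^2\,dx\leq C\tau^2\int_{Q\cap\Omega}\phi^2|\nabla p|^2\,dx .$$
On the remaining cubes $e^{\vartheta\varrho/\tau}\leq e^2$. Summing and using \eqref{agmon}, we get $X\leq e^4+C\vartheta^2X$. We fix $\vartheta$ so small that this implies $X\leq2e^4$.

On the set $\{\varrho=r\}$, which contains $\Omega\setminus\Omega_{2r}$, we have $\phi\geq ce^{\vartheta K}$. By Hardy's inequality, \eqref{agmon} and the lower bound on $r$,
$$\int_{\Omega\cap\{\varrho=r\}}\frac{p^2}{d^2}\,dx\leq CK^2r^{-2}e^{-2\vartheta K}\leq Ce^{-\vartheta K}.$$
This gives \eqref{p1b} for $K_0$ large. On $\Omega\cap\{\varrho<r\}$ we have $d\leq\varrho\leq C\tau e^{\vartheta\varrho/\tau}$. Hence $\norm{d\,p}^2\leq C\tau^2X+Ce^{-\vartheta K}\leq Cr^2/K^2$.
\end{proof}

\subsection{A localized inequality}
We return to the setting of Theorem \ref{t1} and put
$$E=\delta K^m+N/K .$$
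Let $\zeta$ be a smooth function supported in $B(x_0,3r)$ and equal to $1$ on $B(x_0,2r)$, with $0\leq\zeta\leq1$, $|\nabla\zeta|\leq C/r$ and $|D^2\zeta|\leq C/r^2$.

\begin{prop}\label{p2}
Consider a segment of $I_0\times[0,\epsilon]$ on which one of the parameters $t,s$ is fixed, while the other, denoted by $\theta$, runs over a compact interval $J$. Let $p$ be the solution of Proposition \ref{p1} for the potential $q_1$ at some point $\theta_0\in J$. Let $\rho$ be a Lipschitz function on $J$ that vanishes at both endpoints and satisfies $|\rho'|\leq2/|J|$. Then
\begin{equation}\label{loc}
\Big|\int_J\rho(\theta)\int_\Omega\zeta^2H'(v)p^2\,dx\,d\theta\Big|\leq C\big(|J|r^{-2}E+Ne^{-\vartheta K}\big).
\end{equation}
\end{prop}

\begin{proof}
A dot denotes $\partial_\theta$. For $x\in\Omega$ and $k\in C^1(J)$, write $H'(v)=\dot v^{-1}\partial_\theta(H(v))$ and integrate by parts in $\theta$. By \eqref{mono}, $\dot v\geq cd$ and $|\ddot v|\leq C\dot v$, so that
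\begin{equation}\label{ibp}
\Big|\int_J\rho H'(v)k\,d\theta\Big|=\Big|\int_JH(v)\,\partial_\theta\Big(\frac{\rho k}{\dot v}\Big)d\theta\Big|\leq\frac{CN}{d(x)}\Big(\sup_J|k|+\int_J|\dot k|\,d\theta\Big).
\end{equation}

Let $p_\theta$ be the solution with the same boundary value $h$ as $p$, for the potential $q_1=F'(v)$ at the parameter $\theta$. Lemma \ref{l1}(c) gives $\norm{p_\theta-p}\leq C\norm{d\,p}$. Hence $\norm{p_\theta}\leq C$ and $\norm{d\,p_\theta}\leq Cr/K$. Since $(\A+q_1)\dot p_\theta=-F''(v)\dot v\,p_\theta$ and $\dot p_\theta|_{\partial\Omega}=0$, the same lemma gives $\norm{\dot p_\theta/d}\leq Cr/K$.

By \eqref{basic} and \eqref{p1a},
$$\Big|\int_J\rho\int_\Omega H'(v)p_\theta^2\,dx\,d\theta\Big|\leq C|J|r^{-2}E .$$
To replace $p_\theta$ by $p$, apply \eqref{ibp} with $k=p_\theta^2-p^2$, which vanishes at $\theta_0$. The error is at most
$$CN\int_J\norm{p_\theta}\norm{\dot p_\theta/d}\,d\theta\leq CN|J|r/K\leq C|J|r^{-2}E .$$
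To insert $\zeta^2$, apply \eqref{ibp} with $k=1$. By \eqref{p1b}, the error is at most $CNe^{-\vartheta K}$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{t1}}
By Lemma \ref{l4}, it remains to estimate $N$, and we may assume $N>0$. Let $\eta>0$ be small and let $K\geq K_0$ be an integer such that
\begin{equation}\label{K}
e^{-\vartheta K/4}\leq\eta^2\epsilon .
\end{equation}
Both are chosen at the end. Until then, all constants are independent of $\eta$, $K$ and $\epsilon$. We denote by $W$ a primitive of $H$, and by $H_J$ the mean value of $H$ on an interval $J$.

Fix $t_1\in I_0$. The constants will not depend on $t_1$ either. Since $v$ is constant on $S'$, we have $\nabla v(x_0)=b(t,s)\nu(x_0)$, and $b$ is Lipschitz by Lemma \ref{l3}. From $\partial_sv\geq cd$ and $\partial_sv(x_0)=0$ we get $\partial_sb\leq-c$. So there is $s_1\in\{0,\epsilon\}$ such that
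$$c\epsilon\leq\sigma:=|b(t_1,s_1)|\leq C .$$
We treat the case $b(t_1,s_1)>0$. The other case is symmetric, with intervals to the left of a point replaced by intervals to its right.

By Lemma \ref{l3}, $\nabla v$ is Lipschitz in $(t,s,x)$. Integrating along the normal segments from $S'$, we find a constant $c_1\in(0,1]$ with $c_1\sigma\leq r_0$ such that
\begin{equation}\label{nondeg}
\frac\sigma2\leq|\nabla v|\leq2\sigma,\qquad\frac\sigma2\,d\leq t-v\leq2\sigma d\qquad\text{in }\Omega_{3c_1\sigma},
\end{equation}
whenever $|t-t_1|\leq c_1\sigma$ and $|s-s_1|\leq c_1\sigma$. The set $\Omega_{3c_1\sigma}$ contains a point where $d\geq c\sigma$, and $v$ takes its values in $I_0$. Hence, for a small constant $c_2>0$,
$$\ell:=c_2\sigma^2\leq c_1\sigma,\qquad I:=[t_1-\ell,t_1]\subset I_0 .$$
We require $\eta\leq\min(c_1,c_2/12)$ and put $\ell'=6\eta\sigma^2\leq\ell/2$. The radii used below are at least $c\eta\epsilon$. So, for $\eta$ small, \eqref{K} allows us to apply Propositions \ref{p1} and \ref{p2} to them.

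The first lemma is the key step.

\begin{lem}\label{l6}
Let $t\in[t_1-\ell+\ell',t_1]$ and $\kappa\geq0$. Assume that
$$\Phi(\tau):=W(\tau)-W(t)-H(t)(\tau-t)-\frac\kappa2(\tau-t)^2\geq0\qquad\text{for }\tau\in[t-\ell',t].$$
Then $\kappa\leq C_1(\eta\sigma)^{-2}E$, where $C_1$ is a constant. The same holds with $-H,-W$ in place of $H,W$.
\end{lem}

\begin{proof}
Take $r=\eta\sigma$ and $J=[0,\epsilon]\cap[s_1-c_1\sigma,s_1+c_1\sigma]$, so that $|J|\geq c\epsilon$. Let $p$ be given by Proposition \ref{p1} for the potential $q=q_1$ at $(t,s_1)$. Fix $s\in J$. By \eqref{nondeg}, $v\in[t-\ell',t]$ in $\Omega_{3r}$, and therefore
\begin{equation}\label{Phi}
0\leq\Phi(v)\leq2N|v-t|\leq4N\sigma d\qquad\text{in }\Omega_{3r}.
\end{equation}

Put $A=a\nabla v\cdot\nabla v$. In $\Omega_{3r}$ we have
$$c\sigma^2\leq A\leq C\sigma^2,\qquad|\nabla A|\leq C\sigma,\qquad|\A A|\leq C .$$
The last bound requires no third derivatives of $v$. Indeed, differentiating the equation gives
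$$\A\partial_kv=-\partial_k(F(v))+\nabla\cdot((\partial_ka)\nabla v),$$
which is bounded. We then apply to $A=\sum a_{kl}\partial_kv\,\partial_lv$ the rule $\A(fg)=f\A g+g\A f-2a\nabla f\cdot\nabla g$. This rule holds in the weak sense for $C^1$ functions $f,g$ with $\A f,\A g\in L^\infty$.

Define
$$\omega=\frac{\zeta^2}A,\qquad Y=\frac{\zeta^2F(v)}{A^2}\,a\nabla v .$$
Since $r\leq\sigma\leq C$, the preceding bounds give
\begin{equation}\label{omega}
\omega\geq\frac{c\zeta^2}{\sigma^2},\qquad|\nabla\omega|+|Y|\leq\frac{C\zeta}{\sigma^2r},\qquad\omega+|\A\omega|+|\nabla\cdot Y|\leq\frac C{\sigma^2r^2}.
\end{equation}
From $\A\Phi(v)=-\Phi''(v)A-\Phi'(v)F(v)$ we obtain
$$\zeta^2\Phi''(v)p^2=-\omega p^2\A\Phi(v)-p^2Y\cdot\nabla\Phi(v).$$
Both $\Phi(v)$ and its gradient vanish on $S'$, because $\Phi(t)=\Phi'(t)=0$. Integration by parts thus produces no boundary term, and
$$\int_\Omega\zeta^2\Phi''(v)p^2\,dx=\int_\Omega\Phi(v)Z\,dx,\qquad Z=-\A(\omega p^2)+\nabla\cdot(p^2Y).$$
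Using $\A p=-qp$, then \eqref{omega} and Young's inequality, we get
\begin{align*}
Z&=2\omega\,a\nabla p\cdot\nabla p+p\,(4a\nabla\omega+2Y)\cdot\nabla p+(2q\omega-\A\omega+\nabla\cdot Y)p^2\\
&\geq\sigma^{-2}\big(c\zeta^2|\nabla p|^2-Cr^{-1}\zeta|p||\nabla p|-Cr^{-2}p^2\big)\geq-C\sigma^{-2}r^{-2}p^2 .
\end{align*}
Now $H'=\kappa+\Phi''$. By \eqref{Phi}, \eqref{p1a} and \eqref{p1b},
$$\int_\Omega\zeta^2H'(v)p^2\,dx\geq\frac\kappa2-\frac{CN}{\sigma r^2}\int_\Omega d\,p^2\,dx\geq\frac\kappa2-\frac{CN}{r^2K}.$$

This holds for every $s\in J$. We integrate it against the tent function $\rho$ of height $1$ on $J$, whose integral is $|J|/2$, and apply \eqref{loc}. We find
$$\kappa\leq Cr^{-2}E+CN\epsilon^{-1}e^{-\vartheta K}.$$
By \eqref{K}, the last term is at most $CN/K\leq Cr^{-2}E$. The proof for $-H$ is identical, since \eqref{loc} bounds an absolute value.
\end{proof}

\begin{lem}\label{l7}
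We have $|H(t_1)-H_I|\leq C\eta N+C\eta^{-2}E$.
\end{lem}

\begin{proof}
Put $\kappa=2C_1(\eta\sigma)^{-2}E>0$ and take any $\beta<H(t_1)$. Let $t$ be a minimum point on $I$ of
$$\Psi(\tau)=W(\tau)-\frac\kappa2(\tau-t_1)^2-\beta\tau .$$
Since $\Psi'(t_1)>0$, we have $t<t_1$. Suppose that $t\geq t_1-\ell+\ell'$. Then $\Psi'(t)=0$, so $\Psi-\Psi(t)$ is the function $\Phi$ of Lemma \ref{l6}. It is non-negative on $I$, which contradicts the choice of $\kappa$. Hence $t<t_1-\ell+\ell'$, and the inequality $\Psi(t)\leq\Psi(t_1)$ gives
$$\beta\leq H_{[t,t_1]}+\frac{\kappa\ell}2\leq H_I+\frac{2N\ell'}\ell+\frac{\kappa\ell}2\leq H_I+C\eta N+C\eta^{-2}E .$$
Let $\beta\uparrow H(t_1)$, and repeat the argument with $-H$.
\end{proof}

The next lemma compares averages at consecutive scales. It needs no lower bound on $|\nabla v|$.

\begin{lem}\label{l8}
Let $I\subset J'\subset J\subset I_0$ be compact intervals with $|J|\leq2|J'|$. Then $|H_{J'}-H_J|\leq CE$.
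\end{lem}

\begin{proof}
We apply Proposition \ref{p2} with $s=s_1$, $\theta=t\in J$, $r=\min(r_0,|J|^{1/2})$, and
$$\rho'=|J|^{-1}\mathbf 1_J-|J'|^{-1}\mathbf 1_{J'} .$$
As $|J|\leq Cr^2$, the right-hand side of \eqref{loc} is at most $CE$.

Since $t_1\in J$ and $|J|\geq c_2\sigma^2$, we have $|b(t,s_1)|\leq\sigma+C|J|\leq C|J|^{1/2}$ on $J$. Therefore $|\nabla v|\leq C|J|^{1/2}$ in $\Omega_{6r}$, and
$$|W(v)-W(t)|\leq N|v-t|\leq CN|J|^{1/2}d\qquad\text{in }\Omega_{3r}.$$
For $x\in\Omega_{3r}$, we integrate by parts in $t$ and use \eqref{near}:
\begin{align*}
\int_J\rho H'(v)\,dt&=-\int_JH(v)\Big(\frac{\rho'}{\partial_tv}-\frac{\rho\,\partial_t^2v}{(\partial_tv)^2}\Big)dt=-\int_J\rho'\,\partial_t(W(v))\,dt+O(Nd)\\
&=H_{J'}-H_J+O\big(N|J|^{-1/2}d\big).
\end{align*}
Multiply by $\zeta^2p^2$ and integrate over $\Omega$. By \eqref{loc}, \eqref{p1a} and \eqref{p1b},
$$\tfrac12|H_{J'}-H_J|\leq CE+CN|J|^{-1/2}r/K\leq CE .\qedhere$$
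\end{proof}

We can now finish the proof. Put $L=\ln(2+1/\epsilon)$. Since $|I|\geq c\epsilon^2$, we can pass from $I$ to $I_0$ through at most $CL$ nested intervals, each at most twice as long as the previous one. Lemmas \ref{l7} and \ref{l8} give
$$|H(t_1)-H_{I_0}|\leq C\eta N+C\eta^{-2}L\,(\delta K^m+N/K).$$
Take $K=\lceil A_\eta L\rceil$, where $A_\eta\geq\eta^{-3}$ is large. We have $e^{-\vartheta K/4}\leq2^{1-\vartheta A_\eta/4}\epsilon$, so $K\geq K_0$ and \eqref{K} hold for a choice of $A_\eta$ that does not depend on $\epsilon$. Since $t_1\in I_0$ was arbitrary, the oscillation of $G$ on $[-R,R]$ satisfies
\begin{equation}\label{osc}
\osc G\leq C_2\eta N+C_\eta L^{m+1}\delta ,
\end{equation}
with $C_2$ independent of $\eta$, and both constants independent of $\epsilon$.

It remains to control $G(0)$. Consider \eqref{w} for $\lambda=s=0$, so that $w|_{\partial\Omega}=0$. Let $y$ solve $(\A+\tilde q)y=0$, $y|_{\partial\Omega}=\chi$. Lemma \ref{l1} gives $cd\leq y\leq C$, and Green's formula gives
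$$\int_\Omega G(u_1)y\,dx=\langle\N(0),\chi\rangle+O(\delta).$$
Hence $|G(0)|\leq\osc G+C(\norm{\N(0)}_{H^{-1/2}(S)}+\delta)$. Together with $N\leq|G(0)|+\osc G$, this yields
$$N\leq2\osc G+C(\mathcal E+\delta).$$
We now fix $\eta$ small enough for the requirements above and for $4C_2\eta\leq1$. Inserting \eqref{osc} and absorbing the term $N/2$, we obtain \eqref{main}. \qed

\subsection{Proof of Theorem \ref{t2}}
By Lemma \ref{l3}, which applies to both pairs, $q_j$ is a Lipschitz function of $s$ with values in $L^\infty(\Omega)$. Likewise $\gamma_j(g_{\lambda,s})$ is a Lipschitz function of $s$ with values in $C^1(\partial\Omega)$. From \eqref{lin} and \eqref{aless} we deduce that
$$\D_\epsilon\leq\D_0+C\epsilon .$$
If $\D_0>0$, take $\epsilon=\min(\D_0,R)$ in \eqref{main}. If $\D_0=0$, let $\epsilon\to0$. This proves \eqref{main2}. The estimates for $G_1'-G_2'$ follow from \eqref{landau}. \qed

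\subsection{Proof of Theorem \ref{t3}}
Let $u_j$ be the solution with boundary value $\lambda\chi$, $|\lambda|\leq R$, put $q_j=G_j'(u_j)$, and let a dot denote $\partial_\lambda$. Fix $\beta\in(0,1)$ with $1+\beta>4\theta$. The barriers of Section 2.2 and the Schauder estimates show that $u_j$ and $\dot u_j$ are bounded in $C^2(\overline\Omega)$. The function $\ddot u_j$ solves $(\A+q_j)\ddot u_j=-G_j''(u_j)\dot u_j^2$ with zero boundary values, so it is bounded in $C^{1+\beta}(\overline\Omega)$. For $r_0$ small, $\dot u_j\geq1/2$ in $\Omega_{6r_0}$.

Fix $|\lambda_0|\leq R$ and set $V=\int_0^{\lambda_0}(q_1-q_2)\,d\lambda$. This function is bounded in $\Omega$ and equals $G(\lambda_0)$ on $S'$. The identity
$$\int_0^{\lambda_0}G_j'(u_j)\,d\lambda=\Big[\frac{G_j(u_j)}{\dot u_j}\Big]_0^{\lambda_0}+\int_0^{\lambda_0}\frac{G_j(u_j)\ddot u_j}{\dot u_j^2}\,d\lambda$$
shows that it is bounded in $C^{1+\beta}(\overline{\Omega_{6r_0}})$. With $B=-\partial_\nu V(x_0)$, we thus have
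$$V=G(\lambda_0)+Bd+O(r^\beta d)\qquad\text{in }\Omega_{3r},\quad r\leq r_0 .$$
Let $p$ be given by Proposition \ref{p1} for $q=0$, and put $\mathfrak m=\int_\Omega d\,p^2\,dx$. We apply \eqref{born} to the pairs $(0,q_1)$ and $(0,q_2)$, subtract, and integrate in $\lambda$. This gives $|\int_\Omega Vp^2\,dx|\leq C(\D_0K^mr^{-2}+r^2)$. By \eqref{p1a} and \eqref{p1b},
\begin{equation}\label{rich}
|G(\lambda_0)+B\mathfrak m|\leq C\big(\D_0K^mr^{-2}+r^{1+\beta}\big).
\end{equation}

We eliminate $B$ by using a second radius. The trace inequality on the level sets of $d$ gives, for $\tau>0$,
$$\int_{\{d<\tau\}}p^2\,dx\leq C\tau\norm{p}\norm{p}_{H^1}\leq C\tau K^{m/2}r^{-1}.$$
Choosing $\tau$ so that the right-hand side equals $1/2$, we get $\mathfrak m\geq\tau/2=crK^{-m/2}$. For the radius $r'=c'rK^{-m/2}$ with $c'$ small, the corresponding moment satisfies $\mathfrak m'\leq Cr'\leq\mathfrak m/2$. Combining \eqref{rich} for $r$ and for $r'$, we find
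$$|G(\lambda_0)|\leq C\big(\D_0K^{2m}r^{-2}+r^{1+\beta}\big),$$
provided that $r'\geq e^{-\vartheta K/4}$. This condition holds for all small $r$ if $K=\lceil8\vartheta^{-1}\ln(1/r)\rceil$. If $\D_0$ is small and positive, take $r=\D_0^{1/4}$. If $\D_0=0$, let $r\to0$. If $\D_0$ is not small, the estimate follows from the a priori bound. \qed

\subsection{Proof of Theorem \ref{t4}}
The function $u_1$ solves $(\A+1)u_1=0$, $u_1|_{\partial\Omega}=g_{\lambda,s}$, with $|g_{\lambda,s}|\leq R$. By the strong maximum principle and Hopf's lemma, $u_1\leq R$ and $\nabla u_1\neq0$ wherever $u_1=R$. By compactness in $(\lambda,s,x)$, there is $c_3\in(0,R)$ such that $|\nabla u_1|\geq c_3$ wherever $u_1\geq R-c_3$.

Let $G_2=G_1+\varphi$, where $\varphi\in C_c^2((R-c_3,R))$ and $\norm{\varphi}_{C^2}\leq1$. Then $G_2$ is non-decreasing, $G_2(0)=0$ and $N=\norm{\varphi}_{L^\infty}$. Since $(\A+1)(u_1-u_2)=\varphi(u_2)$, we have $|u_1-u_2|\leq CN$. Hence
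$$q_2-q_1=\varphi'(u_2)=X\cdot\nabla(\varphi(u_1))+O(N),\qquad X=\frac{\nabla u_1}{\max(|\nabla u_1|^2,c_3^2)}.$$
The field $X$ is Lipschitz, uniformly in $(\lambda,s)$. One integration by parts and the trace theorem give
$$\Big|\int_\Omega(q_1-q_2)p_1p_2\,dx\Big|\leq CN\norm{p_1}_{H^1}\norm{p_2}_{H^1}\qquad\text{for all }p_1,p_2\in H^1(\Omega).$$
By \eqref{aless} and \eqref{lin}, this means that $\D_R\leq CN$. Finally, take
$$\varphi(t)=\xi^{-2}\varphi_0\big(\xi(t-R+c_3/2)\big),$$
with a fixed small non-zero $\varphi_0\in C_c^\infty(\R)$, and let $\xi\to\infty$. Then $N=\xi^{-2}\norm{\varphi_0}_{L^\infty}$ and $\norm{\varphi'}_{L^\infty}=\xi^{-1}\norm{\varphi_0'}_{L^\infty}$. \qed

\begin{thebibliography}{99}

\bibitem{Al} G. Alessandrini, \emph{Singular solutions of elliptic equations and the determination of conductivity by boundary measurements}, J. Differential Equations \textbf{84} (1990), 252--272.

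\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc., Providence, 1995.

\bibitem{Ch1} M. Choulli, \emph{Stable determination of the nonlinear term in a quasilinear elliptic equation by boundary measurements}, C. R. Math. \textbf{361} (2023), 1455--1470.

\bibitem{Ch2} M. Choulli, \emph{H\"older stability for a semilinear elliptic inverse problem}, arXiv:2206.06746.

\bibitem{CHY} M. Choulli, G. Hu and M. Yamamoto, \emph{Stability estimate for a semilinear elliptic inverse problem}, arXiv:2001.10940.

\bibitem{CK} J. Choy and Y. Kian, \emph{Simultaneous stable determination of quasilinear terms for parabolic equations}, arXiv:2412.06349.

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{Gr} P. Grisvard, \emph{Elliptic problems in nonsmooth domains}, Pitman, Boston, 1985.

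\bibitem{Is1} V. Isakov, \emph{On uniqueness in inverse problems for semilinear parabolic equations}, Arch. Rational Mech. Anal. \textbf{124} (1993), 1--12.

\bibitem{Is2} V. Isakov, \emph{Uniqueness of recovery of some quasilinear partial differential equations}, Comm. Partial Differential Equations \textbf{26} (2001), 1947--1973.

\bibitem{IN} V. Isakov and A. Nachman, \emph{Global uniqueness for a two-dimensional semilinear elliptic inverse problem}, Trans. Amer. Math. Soc. \textbf{347} (1995), 3375--3390.

\bibitem{IS} V. Isakov and J. Sylvester, \emph{Global uniqueness for a semilinear elliptic inverse problem}, Comm. Pure Appl. Math. \textbf{47} (1994), 1403--1410.

\bibitem{Ki} Y. Kian, \emph{Lipschitz and H\"older stable determination of nonlinear terms for elliptic equations}, arXiv:2203.02918.

\bibitem{KLWZ} Y. Kian, H. Liu, L.-L. Wang and G.-H. Zheng, \emph{Determination and reconstruction of a semilinear term from point measurements}, arXiv:2411.09922.

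\bibitem{KRS} H. Koch, A. R\"uland and M. Salo, \emph{On instability mechanisms for inverse problems}, Ars Inven. Anal. (2021).

\bibitem{KU} K. Krupchyk and G. Uhlmann, \emph{A remark on partial data inverse problems for semilinear elliptic equations}, Proc. Amer. Math. Soc. \textbf{148} (2020), 681--685.

\bibitem{LLLS} M. Lassas, T. Liimatainen, Y.-H. Lin and M. Salo, \emph{Partial data inverse problems and simultaneous recovery of boundary and coefficients for semilinear elliptic equations}, Rev. Mat. Iberoam. \textbf{37} (2021), 1553--1580.

\bibitem{MP} A. M{\aa}lqvist and D. Peterseim, \emph{Localization of elliptic multiscale problems}, Math. Comp. \textbf{83} (2014), 2583--2603.

\end{thebibliography}

\end{document}
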